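# Exactly Solvable Spectra from Blue's Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which spectra generated by the addition law of random matrix theory can be written in closed form. For an arbitrary deterministic spectrum plus a Gaussian matrix, we prove that there are only two possibilities. Either Pastur's equation is at most quartic, or, at all but countably many strengths of the randomness, neither the resolvent nor the density of states can be built from radicals, exponentials, logarithms and indefinite integrals. For sums of Gaussian, Wishart and randomly rotated finite-level matrices, we show that the Galois group is the full symmetric group at every value of the parameters, and we list all solvable sums. In this sense the Cardano and Ferrari classes of Nowak, Papp and Zahed are complete.

&nbsp;

**1.** Chiral symmetry breaking in QCD is measured by the density of Dirac eigenvalues at the origin [1]. Random matrix models give a tractable picture of how this density responds to a quark mass, a temperature or a change in the instanton ensemble. In many of them the Dirac operator is a deterministic matrix plus a random one. The macroscopic spectrum then obeys Pastur's equation [2], a case of Voiculescu's addition law [3], which Zee recast in terms of Blue's functions [4].

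Nowak, Papp and Zahed [5] found that several such models lead to a cubic or a quartic equation. They named these the Cardano and Ferrari classes, and used them to map out the phases of the spectrum. Beyond three deterministic levels the equation is at least quintic, and they regarded an algebraic solution as unavailable.

This leaves two questions open. Pastur's equation is not the general equation of its degree, so special masses or symmetries might make it solvable. Moreover, for a continuous spectrum or a full tower of Matsubara modes it is usually not algebraic. The Abel–Ruffini theorem then says nothing about formulas involving logarithms, exponentials or integrals.

Later work has concentrated on algebraic spectra. Rao and Edelman [6] developed a calculus for their polynomial equations, and such equations are now used numerically [7]. Watanabe [8] studied the spectral curve of a sum of finite-level matrices and obtained its degree and genus for generic parameters. For the related curves of periodic Jacobi matrices on trees, he left the generic Galois group as a conjecture. In geometry, a generic line section of an algebraic plane curve is known to have full symmetric monodromy [9,10]. On the transcendental side, Kanel-Belov, Malistov and Zaytsev [11] showed that the single equation $\tan x-x=a$ has no elementary solution. We know of no earlier criterion that covers an arbitrary spectrum.

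This letter answers both questions. Section 2 gives a necessary and sufficient condition for a closed form, with no assumption on the deterministic spectrum. Section 3 treats sums of any number of finite-level, Gaussian and Wishart matrices, where no exceptional parameter values occur. Section 4 applies the results to specific models, and section 5 contains our conclusions.

&nbsp;

**2.** Let $H=H_D+\sqrt t\,H_R$, where $H_R$ is Gaussian with unit variance and the limiting spectrum of $H_D$ is any probability measure $\mu$. Varying $t$ is equivalent to rescaling $H_D$, that is, to varying the mass, temperature or hopping strength in the models of [5].

The Blue's function is the functional inverse of the resolvent. The addition law reads $B(g)=B_D(g)+tg$, or

$$G(z,t)=G_D\big(z-tG(z,t)\big),\qquad G_D(w)=\int\frac{d\mu(x)}{w-x}. \tag{1}$$

Thus $G$ is the ordinate of a point where the line $w+tg=z$ meets the curve

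$$\Gamma=\{(w,g):\ g=G_D(w),\ \operatorname{Im}w>0\}.$$

If an irreducible polynomial $\Lambda(w,g)$ vanishes on $\Gamma$, let $d$ be its total degree. Otherwise put $d=\infty$. A spectrum with $p$ levels has $d=p+1$. The Cardano and Ferrari classes are $d=3$ and $d=4$.

We use the following facts from Biane [12]. For $\operatorname{Im}z>0$, the equation $w+tG_D(w)=z$ has exactly one solution with $\operatorname{Im}w>0$. This solution extends continuously to real $z$, and the density of states $\nu(\lambda,t)=-\pi^{-1}\operatorname{Im}G(\lambda,t)$ is continuous in $\lambda$.

If $\operatorname{Im}w>0$ and $\operatorname{Im}z\ge0$, the imaginary part of the equation gives $t\int|w-x|^{-2}d\mu\le1$. Since $\operatorname{Re}(w-x)^{-2}<|w-x|^{-2}$, we get $1+tG_D'(w)\ne0$. So $G$ is holomorphic in $(z,t)$ near every point with $\operatorname{Im}z>0$, and continues holomorphically across every real point with $\nu>0$. Differentiating (1) gives Hopf's equation

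$$\partial_tG+G\,\partial_zG=0. \tag{2}$$

We take "closed form" in Liouville's sense [13]. A germ $\Phi(z)$ is *expressible by quadratures* if it is a rational function of $z,y_1,\dots,y_n$, where each $y_i$ is a primitive or the exponential of a rational function of $z,y_1,\dots,y_{i-1}$. This covers radicals, all elementary functions built from them, error functions, polylogarithms and elliptic integrals. For *generalized quadratures*, $y_i$ may also be a root of any polynomial with such rational coefficients.

**Theorem A.** *Let $\mu$ be any probability measure on the real line.*

*(i) If $d\le4$, then $G$ and $\nu$ are expressible by radicals for every $t>0$.*

*(ii) If $5\le d\le\infty$, there is a countable set of $t$ outside which no germ of $G(\cdot,t)$, and no germ of $\nu(\cdot,t)$ at a point where it is positive, is expressible by quadratures.*

*(iii) If $d=\infty$, statement (ii) holds even for generalized quadratures.*

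No relation is assumed between the formulas at different values of $t$.

Part (i) is the observation of [5,6]. The resolvent solves $\Lambda(z-tG,G)=0$, its complex conjugate solves the conjugate equation, and $\nu$ is proportional to their difference.

For (ii) and (iii), let $\Phi$ be $G$ or $\nu$, and suppose that a formula exists for uncountably many $t$. We show in four steps that $d<\infty$, and that $d\le4$ if only quadratures are used.

*First step: one formula serves an open set of $t$.* Countably many small bidiscs cover the points in question, so we may work in a single one, on which $\Phi(z,t)$ is holomorphic.

Move the base point $z_0$ of each formula slightly, so that it has rational coordinates, no denominator vanishes there, and all the roots used are simple. Write each algebraic step as $P_i(z,y_1,\dots,y_i)=P_i|_{z=z_0}$ with $P_i$ a polynomial. There are only countably many choices for $z_0$, the kinds of the steps and the degrees involved. One choice therefore serves uncountably many $t$.

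The remaining data are the coefficients and the initial values. They form a point $a$ in an open subset of some $\mathbb C^M$, and the resulting germ $\Phi_a(z)$ is holomorphic in $(z,a)$. The pairs $(t,a)$ with $\Phi_a=\Phi(\cdot,t)$ form an analytic set, defined by equality of all Taylor coefficients at $z_0$. This set is a countable union of connected complex manifolds, so $t$ is non-constant on one of them. Hence there is a local holomorphic solution $a=a(t)$.

We insert $a(t)$ and pass to a smaller bidisc. The $y_i$ are now holomorphic in $(z,t)$. Let $\mathcal M$ be the field of meromorphic functions of $t$ on the $t$-disc, and put

$$E_0=\mathcal M(z),\qquad E_i=E_{i-1}\big(y_i,\ \partial_ty_i,\ \partial_t^2y_i,\dots\big). \tag{3}$$

Each $E_i$ is closed under $\partial_z$ and $\partial_t$, and its elements that are independent of $z$ are those of $\mathcal M$. We have $\Phi\in E_n$. For an exponential or algebraic step, $E_i=E_{i-1}(y_i)$.

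*Second step: the density determines the resolvent.* Suppose $\Phi=\nu$. Write $G=u-iv$, where $u$ and $v=\pi\nu$ are the holomorphic extensions of real functions. With $\alpha=v_z/v$ and $\beta=v_t/v$, equation (2) becomes

$$u_z=-\beta-\alpha u,\qquad u_t=vv_z+\beta u+\alpha u^2. \tag{4}$$

After (4) is used to eliminate the derivatives of $u$, the condition $\partial_zu_t=\partial_tu_z$ is a quadratic equation for $u$ over $E_n$. Its leading coefficient is

$$\alpha_z-\alpha^2=-v\,\partial_z^2(1/v).$$

If this vanished identically, $1/\nu$ would be affine in $\lambda$ on a whole component of the set where $\nu>0$. That is impossible, because $\nu$ tends to zero at a finite end-point and is integrable on an unbounded component. For either choice of $\Phi$, we conclude that

$$[E_n(G):E_n]\le2. \tag{5}$$

*Third step: $\Gamma$ is algebraic.* Let $i$ be the least index such that $G$ is algebraic over $E_i$. If $i=0$, fixing a generic $t$ gives a polynomial relation between $z=w+tg$ and $g$ on $\Gamma$, and we are done.

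Otherwise put $E=E_{i-1}$, $y=y_i$ and $\eta_j=\partial_t^jy$. Then $y$ is a primitive or an exponential. Let $m$ be least such that $G$ is algebraic over $E(\eta_0,\dots,\eta_m)$. For an exponential, $m=0$.

The functions $\eta_0,\dots,\eta_m$ are algebraically independent over $E$. Indeed, if one of them were algebraic over its predecessors, differentiation would show the same for all later ones, contrary to the choice of $m$ and $i$.

Let $P\in E[\eta_0,\dots,\eta_m,X]$ be the irreducible polynomial that vanishes at $X=G$. It involves both $X$ and $\eta_m$. Hence $P_X$ and $P_{\eta_m}$ are nonzero at $X=G$.

Suppose that $y$ is a primitive, so that $\partial_z\eta_j\in E$ for every $j$. Apply $\partial_t+G\partial_z$ to the identity $P|_{X=G}=0$. By (2) this operator annihilates $G$. Every resulting term lies in $E(\eta_0,\dots,\eta_m,G)$, except possibly $P_{\eta_m}\eta_{m+1}$. Thus $\eta_{m+1}$ is algebraic over $E(\eta_0,\dots,\eta_m)$.

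Ostrowski's theorem [14] states that if primitives of elements of a differential field are algebraically dependent over it, and introduce no new constants, then a nontrivial linear combination of them with constant coefficients lies in the field. Applied to $\partial_z$, it gives

$$\eta_{m+1}=\sum_{j=0}^ma_j(t)\,\eta_j+b,\qquad a_j\in\mathcal M,\quad b\in E. \tag{6}$$

So for a primitive, as for an exponential, the polynomial ring $E[\eta_0,\dots,\eta_m]$ is closed under both derivatives. Let $\mathcal D=\partial_t+X\partial_z$ act on polynomials in $X$ over this ring, with $X$ held fixed. By (2), $\mathcal DP$ vanishes at $X=G$. Since $P$ is irreducible, there is a polynomial $Q$ with

$$\mathcal DP=QP. \tag{7}$$

We now vary the constant of integration in $y$, a device that goes back to Liouville [13]. Choose $(z_0,t_0)$ where the finitely many functions involved are holomorphic, and where $P_X$ and $P_{\eta_m}$ are nonzero at $X=G$. For an exponential, put $\phi=y$. For a primitive, let $\phi(t)$ solve

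$$\phi^{(m+1)}=\sum_{j=0}^m a_j\phi^{(j)},\qquad \phi^{(j)}(t_0)=\delta_{jm}\quad(0\le j\le m).$$

For any constant $c$, the functions $\eta_j+c\,\partial_t^j\phi$ obey the same first-order system over $E$ as the $\eta_j$. Substituting them for the $\eta_j$ therefore commutes with $\partial_z$ and $\partial_t$, and preserves (7).

The substitution turns $P$ into a polynomial $\Pi(X,c;z,t)$ in $X$ and $c$, with holomorphic coefficients, such that $\mathcal D\Pi=0$ wherever $\Pi=0$. At the base point, with $X=G$ and $c=0$, we have $\Pi=0$, $\Pi_X\ne0$ and $\Pi_c\ne0$.

Solve $\Pi=0$ for $c=U(X,z,t)$. Then $\mathcal DU=0$, so $U$ depends only on $w=z-tX$ and $g=X$. The function $U(w,g)$ vanishes on a piece of $\Gamma$. It is not identically zero, because $\Pi_X\neq0$. It satisfies

$$\Pi\big(g,\,U(z-tg,g);\,z,t\big)=0. \tag{8}$$

For fixed $(z,t)$, equation (8) is a nontrivial polynomial relation between $g$ and $U$. So $U$ is an algebraic function along every line $w+tg=z$ with $(z,t)$ near the base point.

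Take $t_1\ne t_2$ near $t_0$ and use $w+t_1g$ and $w+t_2g$ as coordinates. Then $U$ is algebraic in each coordinate when the other is fixed. A holomorphic function on a bidisc with this property is algebraic in both variables jointly [15].

Let $T(w,g,U)=0$ be the irreducible equation of $U$. Since $U\not\equiv0$, the polynomial $T(w,g,0)$ is nonzero, and it vanishes on $\Gamma$. Hence $d<\infty$. This proves (iii).

*Fourth step: quadratures force $d\le4$.* Suppose that $5\le d<\infty$ and that no algebraic step is used.

By the uniform position principle [9], the $d$ points in which a generic line meets an irreducible plane curve of degree $d$ have monodromy group $S_d$. So $\Lambda(z-tX,X)$ has Galois group $S_d$ over $\mathbb C(z,t)$.

Over $\overline{\mathbb C(t)}(z)$ the group is a normal subgroup of $S_d$. It is transitive, because $\Lambda$ is absolutely irreducible, and so it contains $A_d$. Enlarging an algebraically closed field of constants does not change the group. Hence the group over $E_0$ contains $A_d$.

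Now build (3) by adjoining one $z$-primitive or one exponential at a time. If a primitive $y$ is algebraic of degree $l$ over the current field, then $y-l^{-1}\operatorname{Tr}y$ is independent of $z$, so $y$ already lies in that field. If an exponential $y$ is algebraic of degree $l$, then $y^l$ divided by the norm of $y$ is independent of $z$, so the extension is cyclic.

Every step is thus trivial, transcendental or cyclic. Since $A_d$ equals its commutator subgroup,

$$\text{a Galois group containing }A_d,\ d\ge5,\text{ still contains }A_d\text{ after any quadratures.} \tag{9}$$

It follows that $G$ has degree $d$ over $E_n$, which contradicts (5). This proves Theorem A.

For the resolvent with $d<\infty$, the exceptional set of $t$ is in fact finite. This follows from (9) and the theorem of Pirola and Schlesinger [10] that projection of an irreducible plane curve has full symmetric monodromy from all but finitely many centres.

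Exceptional values can occur. Let $\tilde G(z)=\frac12\log\frac{z+2i+1}{z+2i-1}$. On $\operatorname{Im}z\ge-1$ we have $|\tilde G|\le1$ and $|\tilde G'|\le1$. For $\operatorname{Im}w>0$, the contraction $z\mapsto w+\tilde G(z)/2$ therefore has a fixed point $z(w)$. The function $G_D(w)=\tilde G(z(w))$ has negative imaginary part and behaves as $1/w$ at $i\infty$, so it is the resolvent of a probability measure. Here $d=\infty$, yet $G(z,\tfrac12)=\tilde G(z)$ is elementary.

&nbsp;

**3.** For finite-level spectra, positivity rules out all such exceptions, however many matrices are added.

Let $H$ be a sum of independent matrices. Of these, $k\ge0$ are randomly rotated matrices $A_j$ with $n_j\ge2$ distinct levels of fixed weights. The others are Gaussian, or Wishart with finitely many population levels. Up to a shift, the addition law gives

$$B(g)=\frac1g+\sum_{j=1}^k\Big(B_j(g)-\frac1g\Big)+\sum_{l=1}^r\frac{\rho_l\,g}{1-s_lg}, \tag{10}$$

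with $\rho_l>0$ and distinct real $s_l$. A Gaussian term has $s_l=0$. The setting of [5] is $k=r=1$, $s_1=0$.

Put $f=1/g$ and $F_j=1/G_j$, where $G_j$ is the resolvent of $A_j$. Let $\omega_j=B_j(1/f)$. This is the branch of $F_j^{-1}$ with $\omega_j=f+O(1)$ at infinity. Let $K$ be the degree of the field

$$\mathcal F=\mathbb C(f,\omega_1,\dots,\omega_k)$$

over $\mathbb C(f)$, and let $K_j$ be the corresponding degree with $\omega_j$ omitted.

**Theorem B.** *For all values of the parameters in (10), the resolvent is algebraic over $\mathbb C(z)$ of degree*

$$d=(r+1)K-\sum_{j=1}^k\Big(\frac K{K_j}-1\Big), \tag{11}$$

*and its Galois group is $S_d$. For $d\le4$ the resolvent and the density are expressible by radicals. For $d\ge5$ neither is expressible by quadratures.*

*At real $z=\lambda$ the minimal equation has at most one pair of non-real roots. Apart from finitely many $\lambda$, the density is $\pi^{-1}|\operatorname{Im}G|$ for this pair, and is zero if there is no such pair.*

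For $r=0$ and generic parameters, the degree is already given in [8], where the curve used below also appears. What we add is the group and the count of non-real roots, with no genericity assumption.

*The sheets.* Each $F_j$ has the form

$$F_j(w)=w-\alpha_j-\sum_{i=1}^{n_j-1}\frac{\gamma_{ji}}{w-b_{ji}},\qquad\gamma_{ji}>0,$$

with real $\alpha_j$ and $b_{ji}$. Over every point of $\mathbb R\cup\{\infty\}$ it therefore has $n_j$ distinct preimages, all in $\mathbb R\cup\{\infty\}$.

Let $C$ be the compact Riemann surface of $\mathcal F$. Let $C_\pm$ be the parts where $\pm\operatorname{Im}f>0$, and let $C_0$ be the rest. The map $f$ is unramified on $C_0$, and points of $C_0$ are distinguished by the values of $f$ and the $\omega_j$. Equation (10) defines a function on $C$,

$$z=f+\sum_j(\omega_j-f)+\sum_l\frac{\rho_l}{f-s_l}, \tag{12}$$

which is real or infinite on $C_0$.

The poles of $z$ are all simple. Over each $f=s_l$ there are $K$ of them, with $z\simeq\rho_l/(f-s_l)$. At a point over $f=\infty$ where exactly $s$ of the $\omega_j$ are finite,

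$$z=(1-s)f+O(1).$$

There is one point with $s=0$, which we call $P_\infty$. There are $K/K_j-1$ points at which $\omega_j$ alone is finite, and these are not poles. Counting the poles shows that $z$ has degree (11).

Near $P_\infty$, the imaginary parts of $z$ and $f$ have the same sign. Near every other pole they have opposite signs. Preimages of a non-real $z$ cannot cross $C_0$. Consequently:

$$\text{each }z\text{ with }\pm\operatorname{Im}z>0\text{ has exactly one preimage in }C_\pm,\text{ counted with multiplicity.} \tag{13}$$

This preimage is holomorphic in each half-plane and tends to $P_\infty$ at infinity. We call it the physical sheet, since $G=1/f$ on it. By (13), the value of $1/f$ there differs from its values on all other sheets. So $G$ generates $\mathcal F$ over $\mathbb C(z)$ and has degree $d$.

*Real energies.* Let $\lambda$ be real. Applying (13) to $\lambda\pm i\epsilon$ shows that $\lambda$ has at most one preimage in each of $C_+$ and $C_-$, and that these are unramified. A preimage in $C_+$ is the limit of the physical sheet from above. This proves the statement about non-real roots.

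At a point of $C_0$, use the local coordinate $x=f-f_0$ or $x=-1/f$, so that $C_+$ is $\operatorname{Im}x>0$. Then $z-\lambda\simeq ax^e$ with $a$ real. At least $\lfloor e/2\rfloor$ solutions of $ax^e=i\epsilon$ lie in $C_+$. By (13), there is at most one ramified point over $\lambda$, and it has $e\le3$. Thus a small loop around a real branch point moves at most three sheets.

*The group.* Assume $d\ge2$, and take $z=\infty$, which is not a branch point, as base point. The monodromy group is generated by loops around the individual branch points. We approach those with $\operatorname{Im}z\ge0$ through the upper half-plane, and the others through the lower half-plane. A loop around a non-real branch point fixes $P_\infty$, because the physical sheet is single-valued in each half-plane.

Consider a block of imprimitivity that contains $P_\infty$ and at least one other sheet. Loops around non-real points preserve it. So do loops around real points, since carrying it to a disjoint block would move at least four sheets. The block is therefore invariant, and by transitivity it contains all sheets. Hence the group is primitive.

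Next follow the sheet of $P_\infty$ down the real axis from $+\infty$. Until it meets a ramified point, it stays in $C_0$ with $dz/dx>0$, and it is the limit of the physical sheet from both sides. It must meet such a point, since otherwise $G$ would be single-valued on the sphere and $d=1$.

At the first ramified point we have $a>0$. If $e=3$, two solutions of $ax^3=i\epsilon$ would lie in $C_+$, contrary to (13). So $e=2$, and the group contains a transposition. A primitive permutation group containing a transposition is the full symmetric group.

For $d\ge5$, statement (9) now excludes a formula for $G$. It also excludes one for $\nu$, which is proportional to a difference of two roots and is not fixed by $A_d$. This proves Theorem B.

*The solvable sums.* We call two matrices *copies* if their spectra differ by a shift. This is equivalent to $\mathbb C(\omega_i)=\mathbb C(\omega_j)$, because a Möbius relation with $\omega_i=\omega_j+O(1)$ is a translation. We say that $A_i$ *divides* $A_j$ if $\omega_i\in\mathbb C(\omega_j)$. Equivalently, $F_j=F_i\circ h$ for a rational $h$ with $h(\infty)=\infty$.

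**Corollary.** *Apart from the trivial cases $r=0$, $k\le1$, the sum (10) is solvable by quadratures exactly in the following cases.*

| $r$ | Finite-level summands |
|---|---|
| $1,2,3$ | none |
| $1$ | one matrix with two or three levels |
| $1$ | any number of copies of a two-level matrix |
| $0$ | any number of copies of a matrix with at most four levels |
| $0$ | any numbers of copies of two two-level matrices |
| $0$ | one three-level matrix and any number of copies of a two-level matrix |
| $0$ | one four-level matrix and one two-level matrix |
| $0$ | any numbers of copies of a four-level matrix and of a two-level matrix dividing it |
| $0$ | one six-level matrix and any number of copies of a two-level matrix dividing it |
| $0$ | two three-level matrices with $F_1=F_2\circ M$ for a Möbius map $M$ |

Formula (11) gives $d\le4$ in every row. For the converse, assume $d\le4$. Note that each $n_j$ divides $K$, and that $K\le\prod_j n_j$.

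Let $r\ge1$. If $k=0$, then $d=r+1$. If $k\ge1$, the bound $d\ge rK+1$ forces $r=1$ and $K\in\{2,3\}$. All the $A_j$ are then copies of one $K$-level matrix. We get $d=K+1$ for $k=1$ and $d=2K$ for $k\ge2$. These are the first three rows.

Let $r=0$ and $k=2$, with $n_1\le n_2$. Then

$$d=K\Big(1-\frac1{n_1}-\frac1{n_2}\Big)+2.$$

For $n_1=2$, either $K=2n_2$ and $d=n_2$, or $A_1$ divides $A_2$ and $d=n_2/2+1$. For $n_1\ge3$, the only solutions are $n_1=n_2=3$ with $K\le6$, and $n_1=n_2=K=4$. In the three-level case, $K\le6$ means that the cubic $F_2(\omega_2)=F_1(\omega_1)$ is reducible over $\mathbb C(\omega_1)$. It then has a root $M(\omega_1)$, and $M$ has degree one. All these cases are in the table.

Finally let $r=0$ and $k\ge3$. Put $e_j=K/K_j$ and $J=\{j:e_j\ge2\}$. Adjoining the $\omega_j$ with $j\in J$ last shows that $K$ is at least $\prod_Je_j$ times the degree generated by the remaining summands. If $|J|\ge3$, then $d\ge\prod_J e_j-\sum_J(e_j-1)\ge5$. If $J=\{1,2\}$, then $d\ge2e_1e_2-e_1-e_2+2\ge6$. Both are excluded.

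If $J=\{1\}$, then $d=e_1(K_1-1)+1$, so $K_1=2$ and $e_1\le3$. The other summands are copies of a two-level matrix. Either $n_1=e_1$, or $n_1=2e_1$ and the two-level matrix divides $A_1$.

If $J$ is empty, then $d=K\le4$. For $K\le3$ all summands are copies. For $K=4$, note that the field of a two-level matrix is a quadratic extension branched at a pair of non-real conjugate points. Different two-level spectra thus have disjoint branch points. Two of them generate a field of degree four and genus one, and three generate one of degree eight. So either there are exactly two two-level spectra and nothing else, or $\mathcal F$ is the genus-zero field of a four-level matrix, which has at most one two-level divisor up to copies. This completes the list.

&nbsp;

**4.** We now apply these results to several models.

• **Finitely many levels.**

For $p$ deterministic levels plus a Gaussian matrix, (11) gives $d=p+1$. No tuning of positions, weights or variance makes $p\ge4$ solvable. In particular, keeping the four Matsubara modes $\pm\pi T,\pm3\pi T$ gives a quintic with group $S_5$ at every $T>0$. Likewise, the instanton model of [5] has no closed form once it has two different positive hopping strengths.

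The density is nevertheless easy to extract. By Theorem B it comes from the only non-real pair of roots, so no branch has to be tracked.

• **All Matsubara modes.**

Finite-temperature models with all fermionic frequencies are discussed in [16]. Giving every mode unit weight yields

$$G_D(w)=\sum_n\frac1{w-(2n+1)\pi T}=-\frac1{2T}\tan\frac w{2T}.$$

With $x=w/2T$, Pastur's equation at unit variance becomes

$$x-t\tan x=\frac z{2T},\qquad t=\frac1{4T^2}.$$

For the resolvent, the proof of Theorem A uses only that $\Gamma$ is an analytic curve, so the infinite total weight is harmless. Here $\Gamma$ is transcendental. At all but countably many temperatures, the resolvent is not expressible even by generalized quadratures. The equation treated in [11] is the case $t=1$.

• **Continuous spectra and non-Gaussian ensembles.**

The arcsine spectrum of a free chain satisfies $g^2(w^2-4)=1$, so it belongs to the Ferrari class. A flat spectrum has a logarithmic resolvent, so $d=\infty$.

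For an ensemble with weight $\exp(-N\operatorname{Tr}V)$ and a polynomial potential $V$, the resolvent obeys [17]

$$g^2-V'(w)\,g+P(w)=0,\qquad\deg P=\deg V-2.$$

This polynomial is irreducible, since the spectrum is continuous and bounded. Hence $d=\deg V$. A quartic ensemble plus a Gaussian matrix is always solvable. For $\deg V\ge6$ the sum is solvable for at most countably many $t$.

• **Wishart matrices.**

For a bounded population spectrum $\sigma$ and aspect ratio $t$, the Marchenko–Pastur equation [18] is

$$z=\frac1G+t\int\frac{\tau\,d\sigma(\tau)}{1-\tau G}.$$

Near large $z$, the function $h=(z-1/G)/t$ solves

$$h=\Psi(z-th),\qquad\Psi(w)=\int\frac{\tau w\,d\sigma(\tau)}{w-\tau}.$$

This has the form (1). The resolvent is therefore expressible by quadratures for uncountably many aspect ratios if and only if the graph of $\Psi$ lies on an algebraic curve of degree at most four.

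• **Several rotated matrices.**

Any number of copies of one or two two-level matrices is solvable. Three different two-level matrices give $K=8$ and $d=5$, and are never solvable.

&nbsp;

**5.** We have shown that the cubic and quartic equations of [5] mark the exact limit of closed-form solvability. For an arbitrary deterministic spectrum, formulas by quadratures along any interval of the phase diagram exist only when $\Gamma$ has degree at most four. For finite-level, Gaussian and Wishart summands, the corresponding statement holds at each individual parameter value, and the solvable sums are those in the table of section 3.

Three limits should be noted. The exceptional set in Theorem A can be non-empty, and we do not know whether it is always finite. Our notion of closed form does not include definite integrals with a parameter, or general solutions of higher-order linear differential equations such as the Airy function. Finally, the $2+1$ flavor spectrum of [5] is an average of separate Cardano resolvents, and the classification applies to each flavor individually.

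&nbsp;

**References**

[1] T. Banks and A. Casher, Nucl. Phys. B169 (1980) 103.

[2] L. A. Pastur, Theor. Math. Phys. 10 (1972) 67.

[3] D. Voiculescu, J. Funct. Anal. 66 (1986) 323; Invent. Math. 104 (1991) 201.

[4] A. Zee, Nucl. Phys. B474 (1996) 726.

[5] M. A. Nowak, G. Papp and I. Zahed, *QCD-inspired spectra from Blue's functions*, hep-ph/9603348.

[6] N. R. Rao and A. Edelman, *The polynomial method for random matrices*, Found. Comput. Math. 8 (2008) 649.

[7] S. Ameli, C. van der Heide, L. Hodgkinson and M. W. Mahoney, *Free decompression with algebraic spectral curves*, arXiv:2605.03634.

[8] Y. Watanabe, *Gaussian belief propagation and periodic Jacobi matrices on trees: spectral curve, antibound poles, and fixed points*, arXiv:2611.29381, in particular section 10.2.

[9] E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, *Geometry of Algebraic Curves I* (Springer, 1985), p. 111.

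[10] G. P. Pirola and E. Schlesinger, *Monodromy of projective curves*, math/0312375.

[11] A. Kanel-Belov, A. Malistov and R. Zaytsev, *Solvability of equations in elementary functions*, arXiv:1911.10409.

[12] P. Biane, Indiana Univ. Math. J. 46 (1997) 705.

[13] J. F. Ritt, *Integration in Finite Terms* (Columbia University Press, 1948).

[14] A. Ostrowski, Acta Math. 78 (1946) 315; E. R. Kolchin, Amer. J. Math. 90 (1968) 1151.

[15] S. Bochner and W. T. Martin, *Several Complex Variables* (Princeton University Press, 1948), Chapter IX.

[16] R. A. Janik, M. A. Nowak, G. Papp and I. Zahed, *Various shades of Blue's functions*, hep-th/9710103.

[17] E. Brézin, C. Itzykson, G. Parisi and J.-B. Zuber, Commun. Math. Phys. 59 (1978) 35.

[18] V. A. Marchenko and L. A. Pastur, Math. USSR Sb. 1 (1967) 457.
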